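# Topological Matter, Fusion Rings and Rational Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological $G_k/G_k$ model is known to embed in the twisted $N=2$ hermitian symmetric coset model along one line of perturbations. We extend the embedding to a flat family of perturbations of dimension $|W(G)/W(H)|$, for every such coset that has no fixed points and is massive on that line. For the Grassmannian models we obtain the exact free energy on the whole family, at every level $k$. Its derivatives are level-independent differential polynomials in $\lambda^k$. The same polynomials, evaluated on an exponential, are the genus zero Gromov–Witten invariants of the Grassmannian.

## 1. Introduction

Gepner [1] showed that the fusion ring [2] of $SU(n)_k$ is the local ring of a perturbed Landau–Ginzburg potential. Nemeschansky and Warner [3] then found the general mechanism. They twisted the $N=2$ coset model [4] based on a hermitian symmetric space $G/H$ and turned on a single flat coupling, $\lambda$. The perturbed chiral ring then contains the fusion ring of $G_k$, and the correlators of this sub-ring are those of $G_k/G_k$. We call this one-parameter family the *fusion line*.

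Later work has mostly concerned the rings. Witten [5] related the fusion ring of $U(m)$ to the quantum cohomology of a Grassmannian. Blau, Hussain and Thompson [6] found the classical cohomology of the Grassmannian inside the unperturbed coset model at every level. More recently, Ambrosino, Gaberdiel and Nakayama [7] showed that the Verlinde lines of the minimal models survive along the fusion line.

Less is known about the free energy, which also contains the integrated correlators. It was found for the minimal models in [8], and the expansion of these models about the fusion line was obtained in [9]. Some other models have been treated through their Landau–Ginzburg potentials [10, 11]. A general coset model has no known potential of this kind.

The aim of this paper is to move off the fusion line. We call a chiral primary field *neutral* if its $G_k$ label is trivial. There are $|W(G)/W(H)|$ such fields, and the one that couples to $\lambda$ is among them. Section 2 collects their selection rules. In section 3 we show that the embedding of $G_k/G_k$ survives when all the neutral couplings are turned on. We also show that the ring on the fusion line determines every correlator on the sphere. These results apply to any hermitian symmetric model without fixed points whose fusion line is massive.

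In sections 4 and 5 we solve the neutral sector of the Grassmannian models, which have $G=SU(m+n)$ and $H=S(U(m)\times U(n))$. The neutral fields $\sigma_Y$ are labelled by Young diagrams with at most $m$ rows and $n$ columns. Let $\langle\cdots\rangle_\lambda$ denote a derivative of the free energy, of order $s\geq 3$, on the fusion line. We will prove that it vanishes unless

$$\sum_{i=1}^s|Y_i|=mn+d(m+n)+s-3 \tag{1.1}$$

for an integer $d\ge 0$, and that in suitable units

$$\langle\sigma_{Y_1}\cdots\sigma_{Y_s}\rangle_\lambda=\sum_{\substack{j_1\ge\dots\ge j_d\ge0\\ j_1+\dots+j_d=s-3}}c_{j_1\dots j_d}(Y_1,\dots,Y_s)\ \prod_{a=1}^d\frac{d^{\,j_a}\lambda^k}{d\lambda^{\,j_a}}\ . \tag{1.2}$$

The coefficients $c$ are rational numbers, given by a finite recursion, and *they do not depend on the level*. They also satisfy

$$\sum_j c_{j_1\dots j_d}(Y_1,\dots,Y_s)=I_d(Y_1,\dots,Y_s)\ , \tag{1.3}$$

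where $I_d$ is the Gromov–Witten invariant that counts rational curves of degree $d$ meeting $s$ Schubert varieties. Thus the conformal correlators at each level are individual terms in a decomposition of the curve counts. Examples are given in section 6.

Several of our tools are known. Reconstruction from a semisimple point is due to Dubrovin [12], and was extended to degenerate vacuum energies in [13, 14]. The unfolding method of section 5 comes from Kontsevich and Manin [15] and Hertling and Manin [16]. Exterior powers were applied to the Gromov–Witten theory of Grassmannians in [17, 18]. To our knowledge, the extension of the embedding and the formulae (1.2) and (1.3) are new.

## 2. The Coset Models and Their Selection Rules

We first state the results from conformal field theory that we will use. One more, from [6], enters in section 4. These results are established by the usual physical arguments, and everything that we deduce from them is algebraic.

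Let $g$ and $h$ be the dual Coxeter numbers of $G$ and $H$. Let $Z$ be the center of $G$, and $\rho$ its Weyl vector. Let $\gamma$ be the simple root of $G$ that is not a root of $H$, and $\omega$ the dual fundamental coweight. The model is $G_k\times H_{g-h}/H_{k+g-h}$, where $H_{g-h}$ is realized by free fermions and we take the diagonal modular invariant for $G$. It has

$$\hat c=\frac c3=\frac{k\,\dim_{\mathbb C}(G/H)}{k+g}\ .$$

Each field carries labels $(\Lambda,\mu_+,\mu_-)$ for the three factors. The chiral primary fields $\Phi_{\Lambda,w}$ have labels and charges [19, 3]

$$\big(\Lambda,\ w(\rho)-\rho,\ w(\Lambda+\rho)-\rho\big)\ ,\qquad Q=\frac{k|w|+g\,\omega\cdot w(\Lambda)}{k+g}\ . \tag{2.1}$$

Here $w$ is a shortest representative of a coset of $W(H)$ in $W(G)$, and $|w|$ is its length. Spectral flow identifies pairs $(\Lambda,w)$ in the same orbit of $Z$, which acts on $\Lambda$ by simple currents.

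Flow by a coroot leaves $\Lambda$ unchanged and shifts $\mu_+$ by $g$ times that coroot. The complete list of labels is therefore obtained by letting $w$ in (2.1) run over cosets of affine Weyl groups. Since $\rho$ has trivial stabilizer at level $g$, the label $\mu_+$ determines $w$. The fermion number, $-\omega\cdot\mu_+$, is equal to $|w|$ for finite $w$, and a flow by a coroot changes it by a multiple of $g$.

The twisted model is perturbed by $\sum_i t_i\int G^-_{-1/2}\widetilde G^-_{-1/2}\Phi_i$. According to [8], the result is described by a power series $F(t)$ and a constant metric $\eta$. The third derivatives of $F$ define a commutative, associative product on the space $\mathcal R$ of chiral primaries, with the identity field as unit. Charge conservation gives

$$E\,F=(3-\hat c)F\ ,\qquad E=\sum_i(1-Q_i)\,t_i\,\partial_i\ . \tag{2.2}$$

The coupling $\lambda$ belongs to the neutral field $\phi$ with $|w|=1$, and $G^-_{-1/2}\phi$ has labels $(0,0,-\gamma)$. By (2.2), every correlator on the fusion line is a monomial in $\lambda$. We may therefore expand $F$ about $\lambda=1$, and all non-zero values of $\lambda$ are equivalent. The result of [3] is that, at $\lambda=1$, the suitably normalized fields $\Phi_\Lambda\equiv\Phi_{\Lambda,1}$ satisfy

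$$\Phi_\Lambda\Phi_{\Lambda'}=\sum_{\Lambda''}{N_{\Lambda\Lambda'}}^{\Lambda''}\,\Phi_{\Lambda''}\ . \tag{2.3}$$

We write $\mathcal V$ for this ring. For $J\in Z$, the simple current $\Phi_J$ is both neutral and invertible.

Let $\mathcal R^\Lambda$ be the span of the $\Phi_{\Lambda,w}$ at fixed $\Lambda$. It depends only on the $Z$-orbit of $\Lambda$. Let $M_0$ be the flat subspace on which only the neutral couplings are non-zero.

A structure constant is built from conformal correlators in which two fields and some perturbing operators fuse to a third field. That field must have a representative whose labels occur in the fusion product of the others. Neutral perturbations have $\Lambda=0$, and $G^-_{-1/2}\phi$ also has $\mu_+=0$. This gives three rules.

1. On $M_0$, one has $\mathcal R^0\cdot\mathcal R^\Lambda\subset\mathcal R^\Lambda$.
2. On the fusion line, $\Phi_\Lambda\Phi_{0,w}$ is a multiple of $\Phi_{\Lambda,w}$.
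3. On the fusion line, $\Phi_{0,w}\Phi_{0,w'}$ contains $\Phi_{0,w''}$ only if $|w|+|w'|-|w''|=gd$ for an integer $d\geq0$. The coefficient is then proportional to $\lambda^{kd}$.

The second rule holds because $\Lambda$ and $\mu_+$ determine the field. The third follows from conservation of fermion number and of $Q$.

The metric $\eta(x,y)$ is the coefficient in $xy$ of the field of charge $\hat c$, and this field is neutral. By the first rule, $\mathcal R^0$ is orthogonal to all the other sectors. Hence the restriction of $F$ to $M_0$ is itself a solution of the associativity equations.

## 3. The Fusion Ring under Neutral Perturbations

In this section we assume that $Z$ acts freely on the pairs $(\Lambda,w)$, and that $\mathcal R^0$ is semisimple at $\lambda=1$.

We begin by showing that $\Phi_\Lambda\Phi_{0,w}\neq0$ at $\lambda=1$. Multiply by the conjugate field $\Phi_{\Lambda^*}$ and project onto $\mathcal R^0$. By (2.3) and the first rule, the result is $\sum_J\Phi_J\Phi_{0,w}$, summed over the stabilizer of $\Lambda$ in $Z$. Each term is a non-zero multiple of a basis field. These basis fields are distinct because the action is free, so the sum does not vanish.

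The second rule now gives $\mathcal R^\Lambda=\Phi_\Lambda\mathcal R^0$, and therefore

$$\mathcal R=\mathcal V\otimes_Z\mathcal R^0\ , \tag{3.1}$$

where the tensor product identifies the two copies of each $\Phi_J$. Indeed, the right-hand side maps onto $\mathcal R$ and is spanned by one vector for each orbit of pairs. Since $\mathcal V$ is semisimple, so is $\mathcal R$. Our second assumption is thus equivalent to the fusion line being massive.

Near a semisimple point there are canonical coordinates $u_i$, the vacuum energies [12, 14]. The vectors $e_i=\partial/\partial u_i$ are the primitive idempotents, and $E=\sum u_ie_i$. Put $\psi_i^2=\eta(e_i,e_i)$ and $f_i=e_i/\psi_i$. Along a vector $X=\sum X_ie_i$, the flat connection is

$$\nabla_Xf_i=\sum_{j\neq i}(X_j-X_i)\,\beta_{ij}\,f_j\ , \tag{3.2}$$

where $\beta_{ij}=\beta_{ji}$ are the rotation coefficients.

On $M_0$, each primitive idempotent $\epsilon_p$ of $\mathcal R^0$ is the sum of a set of the $e_i$. We call this set the multiplet $p$. If $X$ is tangent to $M_0$, then $X_i$ is constant on each multiplet. By (3.2), $\epsilon_p\nabla_Xf_i=0$ for $i\in p$.

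Let $\Pi_\Lambda$ be the projector onto $\mathcal R^\Lambda$. It is constant in flat coordinates, and by the first rule it commutes with multiplication by $\epsilon_p$. For $i,j\in p$ we therefore have

$$X\,\eta(f_j,\Pi_\Lambda f_i)=\eta(\nabla_Xf_j,\Pi_\Lambda f_i)+\eta(f_j,\Pi_\Lambda\nabla_Xf_i)=0\ .$$

So each subspace $\epsilon_p\mathcal R^\Lambda$ is constant relative to the frame $f_i$. For $\Lambda=0$ this subspace is the line through $\epsilon_p=\sum_{i\in p}\psi_if_i$. It follows that

$$\psi_i(t)=r_p(t)\,\psi_i^*\qquad(i\in p) \tag{3.3}$$

for some functions $r_p$, where a star denotes the value at $\lambda=1$.

At $\lambda=1$, write $\Phi_\Lambda=\sum_i\chi_\Lambda(i)\,e_i$. The numbers $\chi_\Lambda(i)$ are discrete characters of $G_k$. Keeping them fixed, define on $M_0$

$$\Phi_\Lambda(t)=\sum_i\chi_\Lambda(i)\,e_i(t)\ . \tag{3.4}$$

These fields satisfy (2.3) by construction. The essential point is that they remain in their own sectors. By (3.3),

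$$\epsilon_p\Phi_\Lambda(t)=r_p(t)\sum_{i\in p}\chi_\Lambda(i)\,\psi_i^*\,f_i(t)\ .$$

The sum has constant components and lies in $\epsilon_p\mathcal R^\Lambda$ at $\lambda=1$, so it lies there for all $t$. Hence $\Phi_\Lambda(t)\in\mathcal R^\Lambda$, and it is orthogonal to $\mathcal R^0$ unless $\Lambda$ is a simple current.

The $\Phi_J(t)$ are linearly independent, so we can choose $\Omega(t)\in\mathcal R^0$ with $\eta(\Phi_J,\Omega)=\delta_{J,1}$. On the fusion line one may take $\Omega$ to be the field of charge $\hat c$. We obtain

$$\eta\big(\Phi_{\Lambda_1}(t)\cdots\Phi_{\Lambda_s}(t),\ \Omega(t)\big)=N_{\Lambda_1\dots\Lambda_s}\ , \tag{3.5}$$

the number of conformal blocks on the sphere.

*Thus the fusion rules, the factorization (3.1) and the $G_k/G_k$ correlators (3.5) hold throughout $M_0$, to all orders in the expansion about the fusion line.* This is what one would expect from the fact that neutral fields commute with the Verlinde lines of $G_k$ [20, 7].

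The family is also maximal in the following sense. Since $E$ is tangent to $M_0$, the vacua in each multiplet have equal energy there. These equalities among the coordinates $u_i$ define a submanifold of dimension $\dim\mathcal R^0$, which must be $M_0$ itself. Any other small perturbation splits some multiplet.

We will also need the following uniqueness statement: *a solution of the associativity equations with an Euler field is determined, near a semisimple point, by the ring and the metric at that point together with $E$.* The $u_i$ are degenerate in our application, so we include the proof (compare [13, 14]).

Write $\nabla E=1-Q$, and let $\partial_i=\partial/\partial u_i$. The rotation coefficients satisfy [12]

$$\partial_l\beta_{ij}=\beta_{il}\beta_{lj}\quad(l\ne i,j),\qquad \sum_l\partial_l\beta_{ij}=0,\qquad\sum_lu_l\partial_l\beta_{ij}=-\beta_{ij}\ , \tag{3.6}$$

and $(u_j-u_i)\beta_{ij}=\eta(f_i,Qf_j)$. Combining the equations (3.6) gives

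$$\big[(u_i-u_j)\partial_i+1\big]\beta_{ij}=-\sum_{l\neq i,j}(u_l-u_j)\,\beta_{il}\beta_{lj}\ . \tag{3.7}$$

Suppose that the Taylor series of all the $\beta_{ij}$ are known below order $r$. There are two cases.

If $u_i^*\ne u_j^*$, the constant term of $\beta_{ij}$ is given by $Q$, and all its first derivatives are given by (3.6) and (3.7). This determines its terms of order $r$.

If $u_i^*=u_j^*$, the operator on the left of (3.7) preserves the order and has positive eigenvalues. On the right, terms of order $r$ in $\beta$ are needed only when $u_l^*\neq u_j^*$, and these have just been found.

So $\beta_{ij}$ is determined to all orders. Equation (3.2) then gives the flat frames, the flat unit $\sum\psi_if_i$ gives the $\psi_i$, and these data fix $F$. In particular, all correlators of the coset model on the sphere, neutral or not, follow from (3.1) and the charges (2.1).

## 4. Grassmannian Models

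Now take $G=SU(m+n)$, so that $g=m+n$ and $G/H$ is the Grassmannian $X$. The elements $w$ correspond to Young diagrams $Y$, with $|w|=|Y|$. The center acts freely exactly when $\gcd(m,n,k)=1$. The trivial $G_k$ label is never fixed, however, and our treatment of the neutral sector will not need this condition.

It was shown in [6] that, at $\lambda=0$ and for every $k$, the fields built from the fermions alone generate the cohomology ring of $X$. These are the neutral fields. The field $\Phi_{0,Y}$ is the invariant form built from the $H$-representation labelled by $Y$, and by Kostant's theorem [21] this form represents a multiple of the Schubert class. We normalize it to be the Schubert class $\sigma_Y$. Then $\phi=\sigma_\square$, and $\eta$ is the intersection form.

We recall a convenient description of the small quantum cohomology of $X$ [22, 17]. Let $v_0,\dots,v_{g-1}$ be a basis of $\mathbb C^g$, and define

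$$A\,v_i=v_{i+1}\quad(i<g-1)\ ,\qquad A\,v_{g-1}=(-1)^{m-1}q\,v_0\ . \tag{4.1}$$

Identify $H^*(X)$ with $\wedge^m\mathbb C^g$ by

$$\sigma_Y=v_{Y_1+m-1}\wedge v_{Y_2+m-2}\wedge\dots\wedge v_{Y_m}\ .$$

For a matrix $B$, let $\widehat B$ be its action on $\wedge^m\mathbb C^g$ as a derivation. Then $\widehat{A^j}$ is quantum multiplication by the power sum $p_j$. Multiplication by $\sigma_Y$ is the Schur polynomial $s_Y$, written in terms of $p_1,\dots,p_m$. The ring is semisimple for $q\ne0$, because $A$ is then diagonalizable.

We claim that $\mathcal R^0$, on the fusion line, is this ring with $q=\lambda^k$. The proof uses a cyclic symmetry that is familiar in quantum Schubert calculus [23].

The components of $w(\rho)$ in the $U(m)$ block are determined by the set $\{Y_a+m-a\}\subset\mathbb Z_g$. Spectral flow by a generator $J$ of the center rotates this set by one step. We write the result as $Y^+$:

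$$Y^+=(Y_1+1,\dots,Y_m+1)\ \text{ if }Y_1<n\ ,\qquad Y^+=(Y_2,\dots,Y_m,0)\ \text{ if }Y_1=n\ .$$

Thus $\Phi_J$ is a multiple of $T=\sigma_{(1^m)}$, and $T$ is invertible for $\lambda\neq0$. The second and third rules, with the classical product, give

$$T\sigma_Y=\sigma_{Y^+}\ \ (Y_1<n)\ ,\qquad T\sigma_Y=\kappa_Y\lambda^k\,\sigma_{Y^+}\ \ (Y_1=n)\ , \tag{4.2}$$

with $\kappa_Y\neq0$.

Suppose that $Y_1=n$ and that $Y'$ is obtained by adding a box to $Y$. Then $Y'^+$ is obtained by adding a box to $Y^+$. Comparing the coefficients of $\sigma_{Y'^+}$ in $T(\sigma_\square\sigma_Y)=\sigma_\square(T\sigma_Y)$ gives $\kappa_{Y'}=\kappa_Y$. All the $\kappa_Y$ are therefore equal. We set them to $1$ by a common rescaling of the couplings, $F(t)\to b^{-3}F(bt)$, and this fixes the units used in (1.2). With $q=\lambda^k$, equation (4.2) is now exactly quantum multiplication by $T$.

Next take a diagram $U$ with $|U|<g$. By the third rule, the coefficient of $\sigma_{Y'}$ in $\sigma_U\sigma_Y$ has the form $a\,q^d$, where $gd=|U|+|Y|-|Y'|$, and $a=0$ if $d<0$. Since $\sigma_U$ commutes with $T$, the number $a$ is unchanged when $Y$ and $Y'$ are both rotated.

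Over $g$ successive rotations, the average size of any diagram is $mn/2$. The average of $d$ is therefore $|U|/g<1$, and some rotation has $d\le0$. There $a$ is either zero or a classical structure constant.

The same argument applies to the quantum cohomology ring. Multiplication by $\sigma_U$ therefore agrees in the two rings. These classes are generators, so the claim follows.

In particular $\mathcal R^0$ is semisimple at $\lambda=1$. All the results of section 3 thus hold for every Grassmannian model with $\gcd(m,n,k)=1$.

## 5. The Exact Free Energy

We will construct a solution of the associativity equations in which $q$ is an arbitrary function,

$$q=y(x_1)=\sum_{j\geq 0}y_j\,\frac{x_1^j}{j!}\ .$$

The $y_j$ are treated as independent variables, and all our power series have coefficients in $\mathbb Q[y_0,y_1,\dots]$. The construction makes no use of conformal field theory.

Consider matrices $C_1,\dots,C_r$ that are power series in $x_1,\dots,x_r$, and let $\partial_i=\partial/\partial x_i$. We call the family *admissible* if the $C_i$ are symmetric with respect to a fixed bilinear form and satisfy

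$$[C_i,C_j]=0\ ,\qquad\partial_iC_j=\partial_jC_i\ . \tag{5.1}$$

Let $P$ be any polynomial in the $C_i$, with its factors in some fixed order. Introduce a new variable $x_{r+1}$, and solve

$$\partial_{r+1}C_i=\partial_iP \tag{5.2}$$

order by order in $x_{r+1}$, taking the given matrices as initial values. Put $C_{r+1}=P$. *The enlarged family is admissible.*

To see this, note first that (5.2) preserves the second condition in (5.1), and is that condition for the new index. Suppose that the $C_i$ commute and are symmetric modulo $x_{r+1}^\nu$. To the same order, $P$ is symmetric and commutes with them. Hence $\partial_{r+1}C_i$ is symmetric to this order, and

$$\partial_{r+1}[C_i,C_j]=[\partial_iP,C_j]+[C_i,\partial_jP]=-[P,\partial_iC_j]+[P,\partial_jC_i]=0\ .$$

Both properties therefore hold modulo $x_{r+1}^{\nu+1}$, which completes the induction.

We apply this procedure in two stages. First let $A_1$ be the matrix (4.1) with $q=y(x_1)$. It is symmetric for the form $(v_i,v_j)=\delta_{i+j,g-1}$. Using $P=A_1^2,\dots,A_1^m$ in turn gives an admissible family $A_1,\dots,A_m$.

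Now put $C_j=\widehat{A_j}$. The map $B\mapsto\widehat B$ preserves commutators, and the form induced on $\wedge^m\mathbb C^g$ is $\pm\eta$. So this family is also admissible. In the second stage we apply (5.2) with $P=s_Y(C_1,\dots,C_m)$, once for each diagram $Y$ other than the columns of heights $1,\dots,m$. The empty diagram is included.

There are now $\dim H^*(X)$ variables. At $x=0$, each $C_i$ is quantum multiplication at $q=y_0$ by a class $p_j$ or $\sigma_Y$. For $j\leq m$, the class $p_j$ is $\pm\sigma_{(1^j)}$ plus other hooks, with coefficients independent of $q$. These classes therefore form a basis, and

$$dt=\sum_i(C_i\,\sigma_\emptyset)\,dx_i\ ,\qquad t(0)=0\ , \tag{5.3}$$

defines an invertible change of variables to $t=\sum t_Y\sigma_Y$. Define $C_Y$ by $\sum C_i\,dx_i=\sum C_Y\,dt_Y$. The $C_Y$ are admissible, and $C_Y\sigma_\emptyset=\sigma_Y$. Consequently

$$\eta(C_Y\sigma_{Y'},\sigma_{Y''})=\eta(C_YC_{Y'}\sigma_\emptyset,\sigma_{Y''})$$

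is totally symmetric, and by (5.1) it is the third derivative of a function $\mathfrak F(t)$. The vanishing commutators are the associativity equations for $\mathfrak F$. The unit is $\sigma_\emptyset$, and the ring at $t=0$ is the quantum cohomology ring at $q=y_0$.

Let $\mathcal P(Y_1,\dots,Y_s)$ be the corresponding derivative of $\mathfrak F$ at $t=0$. It is a polynomial in the $y_j$, and three symmetries of the construction constrain it.

First, give $v_i$ degree $i$ and every $y_j$ degree $g$. Let $C_i$ have the degree of its class, and give $x_i$ degree $1-\deg C_i$. Equations (4.1), (5.2) and (5.3) are then homogeneous, and $t_Y$ has degree $1-|Y|$. It follows that $\mathcal P$ is homogeneous of degree $d$ in the $y_j$, with $d$ given by (1.1).

Second, the $C_i$ are invariant under $x_i\to bx_i$, $y_j\to b^{-j}y_j$, while $t\to bt$. The indices in each monomial of $\mathcal P$ must therefore add up to $s-3$. We may write

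$$\mathcal P(Y_1,\dots,Y_s)=\sum_{\substack{j_1\ge\dots\ge j_d\ge0\\ j_1+\dots+j_d=s-3}}c_{j_1\dots j_d}(Y_1,\dots,Y_s)\ y_{j_1}\cdots y_{j_d}\ . \tag{5.4}$$

This defines the numbers $c$. To compute them one needs (5.2) and (5.3) only to finite order.

Third, let $\delta$ be the derivation with $\delta y_j=y_{j+1}$, and put $D=\partial_1-\delta$. This operator annihilates $y(x_1)$ and commutes with the $\partial_i$, so by (5.2) it annihilates every $C_i$. By (5.3), $Dt$ is independent of $x$, and at $x=0$ it equals $C_1\sigma_\emptyset=\sigma_\square$. In the new coordinates we thus have $D=\partial/\partial t_\square-\delta$, and

$$\mathcal P(\square,Y_1,\dots,Y_s)=\delta\,\mathcal P(Y_1,\dots,Y_s)\ . \tag{5.5}$$

We now make two choices of $y$.

Take $y=\lambda^k$, with $\lambda=1+x_1$. By (5.4) and (5.5), an insertion of $\sigma_\square$ multiplies $\mathcal P$ by $kd+3-s$. Equation (1.1) gives

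$$\sum_{i=1}^s\Big(1-\frac{k|Y_i|}{k+g}\Big)+\frac g{k+g}\,(kd+3-s)=3-\frac{kmn}{k+g}\ .$$

This is precisely the homogeneity condition (2.2), expanded about $\lambda=1$. So $\mathfrak F$ has the same Euler field as the restriction of $F$ to $M_0$. By section 4 it also has the same metric and the same semisimple ring at $\lambda=1$. The uniqueness statement of section 3 shows that the two functions have the same third derivatives. Restoring the powers of $\lambda$ by charge conservation gives (1.2).

Next take $y=e^{x_1}$, so that every $y_j=1$. An insertion of $\sigma_\square$ now multiplies $\mathcal P$ by $d$, and (1.1) gives

$$\sum_{i=1}^s(1-|Y_i|)+gd=3-mn\ .$$

This is the homogeneity condition of the Gromov–Witten potential of $X$ [15]. That potential has the same metric and semisimple ring at $q=1$ as $\mathfrak F$. Uniqueness applies once more and gives (1.3).

*We conclude that (1.1)–(1.3) hold for all $m$, $n$ and $k$.* They have three immediate consequences.

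At $\lambda=1$, each neutral correlator is a polynomial in $k$ of degree at most $s-3$, and the coefficient of $k^{s-3}$ is $I_d$. Hence

$$I_d(Y_1,\dots,Y_s)=\lim_{k\to\infty}k^{3-s}\,\langle\sigma_{Y_1}\cdots\sigma_{Y_s}\rangle_{\lambda=1}\ . \tag{5.6}$$

Since the dependence on $k$ is polynomial, the correlators at any $s-2$ levels already determine this curve count exactly.

At the conformal point, a correlator vanishes unless $s=kd+3$. In that case only one term of (1.2) survives:

$$\langle\sigma_{Y_1}\cdots\sigma_{Y_s}\rangle_{\lambda=0}=(k!)^d\,c_{k\dots k}(Y_1,\dots,Y_s)\ . \tag{5.7}$$

Finally, at $k=1$ every highest weight is a simple current, so all the fields are neutral. Equation (5.7) then gives the complete free energy. By the symmetry of the models in $m$, $n$ and $k$ [4, 24], it also gives the complete free energy of each $\mathbb{CP}^n$ model at every level.

## 6. Examples

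If $s=4$ or $d=1$, the sum in (1.2) has a single term, and (1.3) fixes its coefficient. For every Grassmannian and every level we find

$$\langle\sigma_{Y_1}\sigma_{Y_2}\sigma_{Y_3}\sigma_{Y_4}\rangle_\lambda=k\,\lambda^{kd-1}\,I_d(Y_1,Y_2,Y_3,Y_4)\ ,$$

and, when $d=1$,

$$\langle\sigma_{Y_1}\cdots\sigma_{Y_s}\rangle_\lambda=I_1(Y_1,\dots,Y_s)\ \frac{d^{\,s-3}\lambda^k}{d\lambda^{\,s-3}}\ .$$

In particular, the conformal four-point functions at level one count lines in $X$.

The type $A$ minimal models provide a check. They have $m=k=1$ and $X=\mathbb{CP}^{g-1}$. Take four general linear subspaces of codimensions $a_i$, with $\sum a_i=2g$. The number of lines meeting all four is $\min_i\min(a_i,g-a_i)$. Up to the normalization of the couplings, this is the known four-point function of the minimal model [8, 9].

The first case with infinitely many values of $d$ is $X=\mathbb{CP}^2$. Let $t_0$, $\lambda$ and $\tau$ couple to $1$, $\sigma_1$ and $\sigma_2$. Then

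$$\mathfrak F=\tfrac12t_0^2\tau+\tfrac12t_0\lambda^2+f\ ,\qquad f=\sum_{d\ge1}K_d(\lambda)\,\frac{\tau^{3d-1}}{(3d-1)!}\ ,\qquad K_1'=y\ .$$

Associativity requires $f_{\tau\tau\tau}=f_{\lambda\lambda\tau}^2-f_{\lambda\lambda\lambda}f_{\lambda\tau\tau}$, or

$$K_d=\sum_{a+b=d}\left[\binom{3d-4}{3a-2}K_a''K_b''-\binom{3d-4}{3a-1}K_a'''K_b'\right].$$

The first two steps give

$$K_2=2y'^2-yy''\ ,\qquad K_3=20\,y'^2y'''+2\,yy''y'''-11\,yy'y^{(4)}+y^2y^{(5)}\ .$$

The coefficients add up to $1$ and $12$. These are the numbers of conics through five points and of rational cubics through eight points.

For $y=\lambda^k$ one has $K_d=n_d(k)\,\lambda^{(k-3)d+4}$, with $n_1=1/(k+1)$ and

$$\begin{aligned}n_2&=k(k+1)\ ,\\ n_3&=12\,k(k-1)(k-2)(k+1)^2\ ,\\ n_4&=4\,k(k-1)(k+1)^2\,(155k^4-736k^3+923k^2+558k-1260)\ .\end{aligned}$$

The leading coefficient of $n_4$ is $620$, the number of rational quartics through eleven points.

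Equation (1.2) contains no negative powers of $\lambda$, so the series terminates at levels one and two:

$$k=1:\quad f=\frac{\lambda^2\tau^2}4+\frac{\tau^5}{60}\ ;\qquad\qquad k=2:\quad f=\frac{\lambda^3\tau^2}6+\frac{\lambda^2\tau^5}{20}+\frac{\tau^{11}}{3960}\ .$$

These are the $A_3$ and $H_3$ solutions of [12]. The level two model is the $D_6$ minimal model, so we recover Zuber's restriction of $D_6$ to $H_3$ [25]. Section 3 shows that the $SU(3)_2$ fusion ring persists on this three-parameter family.

At $k=3$ one has $f=-\lambda^4\xi(\tau)/16$, and $\xi$ solves the Chazy equation $\xi'''=6\xi\xi''-9\xi'^2$. The $A_3$, $H_3$ and Chazy solutions are thus the first three members of a sequence whose limit is the Gromov–Witten potential of the plane.

## 7. Conclusions

The embedding of $G_k/G_k$ found in [3] is the restriction to one line of a structure that exists on the whole space of neutral couplings. For the Grassmannian models, the free energy on this space comes from a single solution of the associativity equations that depends on an arbitrary function. A power of $\lambda$ gives the coset model at the corresponding level, and an exponential gives the topological sigma model.

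Some cases remain open. For the other hermitian symmetric spaces we have assumed that the fusion line is massive, and we have not derived (1.2). For Grassmannian models with fixed points, (1.2) holds, but we have not extended section 3 to the resolved fields. Correlators of non-neutral fields are determined by (3.7), but we have no formula for them that is uniform in the level. All our results are for the sphere.

It would also be interesting to know what the individual numbers $c_{j_1\dots j_d}$ count. Their sum is a number of rational curves, and those with equal indices are conformal correlators, but some of them are negative.
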